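\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title[Rapidly varying functions of the Bochner--Schr\"odinger operator]{Rapidly varying functions of the Bochner--Schr\"odinger operator and the remainder in Demailly's Weyl law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_p=\frac1p\Delta^{L^p\otimes E}+V$ be the Bochner--Schr\"odinger operator on a manifold of bounded geometry. Kordyukov obtained a full off-diagonal expansion of the kernel of $\varphi(H_p)$ for a fixed Schwartz function $\varphi$. We prove such an expansion for functions varying on the scale $p^{-\delta}$, where $\delta<1/6$ for arbitrary curvature, $\delta<1/4$ for curvature of constant rank and $\delta<1/2$ for non-degenerate curvature. All three thresholds are optimal. With no assumption on the curvature, we then show that Demailly's Weyl law holds at the rate $p^{-1/6+\eps}$ pointwise and at the rate $p^{-1/4+\eps}$ for the eigenvalue counting function. Neither exponent can be improved in any even dimension $d\geq4$.
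\end{abstract}

\maketitle

\section{Introduction}
We work on a complete Riemannian manifold $(X,g)$ of dimension $d\geq2$. It carries a Hermitian line bundle $L$ and a Hermitian vector bundle $E$, both with Hermitian connections, and a self-adjoint section $V$ of $\operatorname{End}(E)$. The geometry is assumed bounded: the injectivity radius $r_X$ is positive, and $V$ and the curvatures of $TX$, $L$, $E$ are bounded with all their covariant derivatives. For an integer $p\geq1$, the Bochner--Schr\"odinger operator is the self-adjoint operator
\[
H_p=\frac1p\big(\nabla^{L^p\otimes E}\big)^*\nabla^{L^p\otimes E}+V
\]
in $L^2(X,L^p\otimes E)$. The curvature $R^L$ gives a real 2-form $\mathbf B=iR^L$ and a skew-adjoint endomorphism $B$ of $TX$, with $\mathbf B(u,v)=g(Bu,v)$.

Near $x_0\in X$ we use normal coordinates $Z\in T_{x_0}X$ and trivialize $L$ and $E$ by parallel transport along the rays. The Riemannian volume is then $\kappa_{x_0}(Z)dZ$, and the Schwartz kernel of $\varphi(H_p)$ becomes a function $K_{\varphi(H_p),x_0}(Z,Z')$ with values in $\operatorname{End}(E_{x_0})$. Derivatives $\partial^\gamma_{x_0}$ in the base point are taken in normal coordinates and radially parallel frames centered at the point in question. The model operator at $x_0$ is
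\[
\cH^{(x_0)}=\sum_{k=1}^d\Big(-i\partial_k-\tfrac12(B_{x_0}Z)_k\Big)^2+V(x_0)\quad\text{in }L^2(T_{x_0}X,E_{x_0}).
\]

For a fixed $\varphi\in\cS(\RR)$, Kordyukov \cite[Theorem 1.1]{Kor22} expanded $K_{\varphi(H_p),x_0}$ in powers of $p^{-1/2}$ in a fixed neighborhood of the diagonal. A fixed function sees the spectrum only on the scale $1$. We determine the scales $1/T$, with $T=T(p)\to\infty$, on which the expansion remains valid.

For $T\geq1$ and an integer $K\geq0$, put
\[
\|\varphi\|_{T,K}=\sum_{k\leq K}\int_\RR\Big(1+\frac{|s|}T\Big)^K|\hat\varphi^{(k)}(s)|\,ds .
\]
These norms are $O(1)$ for $\chi(T(\lambda-\lambda_0))$ and for $e^{is\lambda}\chi(\lambda)$, $|s|\leq T$, where $\chi\in\cS(\RR)$ and $\lambda_0$ are fixed. By Plancherel's theorem, they are $O(T^{1/2})$ whenever $|\varphi^{(k)}(\lambda)|\leq C_{k,N}T^k(1+|\lambda|)^{-N}$ for all $k,N$.

The expansion is governed by two functions on $X$. With $S_b=b(B+b)^{-1}$ for $b>0$, they are
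\[
R_T(x)=\max\big(1,\|(B_x+T^{-1})^{-1}\|\big),\qquad
\Gamma_T(x)=1+\sup_{b\geq1/T}|\nabla S_b|(x).
\]
Given $x_0$, we write $R=R_T(x_0)$, $\Gamma=\Gamma_T(x_0)$ and
\[
\theta=p^{-1/2}\,TR\,\Gamma,\qquad w(Z)=1+|(B_{x_0}+T^{-1})Z|.
\]
Our main result is the following.

\begin{thm}\label{t:main}
Fix $\eps\in(0,1/2)$ and $r_0<r_X$. There are smooth functions $F_{r,x_0}(Z,Z')$, $r\geq0$, linear in $\varphi$ and independent of $p$ and $T$, with $F_{0,x_0}=K_{\varphi(\cH^{(x_0)})}$, which have the following property. For any $j,m,m'$ there is $M$, and for any $N$ there are $C$ and $K$, such that
\begin{multline}\label{e:main}
\Big|\partial_{x_0}^\gamma\partial_Z^\alpha\partial_{Z'}^{\alpha'}\Big(p^{-\frac d2}K_{\varphi(H_p),x_0}(Z,Z')
-\sum_{r=0}^jp^{-\frac r2}\frac{F_{r,x_0}(\sqrt pZ,\sqrt pZ')}{\kappa_{x_0}^{1/2}(Z)\kappa_{x_0}^{1/2}(Z')}\Big)\Big|\\
\leq C\|\varphi\|_{T,K}\,\theta^{j+1}p^{\frac m2}(TR)^{m'}\big(w(\sqrt pZ)+w(\sqrt pZ')\big)^M\Big(1+\frac{\sqrt p\,|Z-Z'|}T\Big)^{-N}
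\end{multline}
for all $\varphi\in\cS(\RR)$, all $p,T\geq1$ and $x_0\in X$ with $TR\leq p^{1/2-\eps}$, all $|Z|,|Z'|\leq r_0$, and all $|\alpha|+|\alpha'|\leq m$, $|\gamma|\leq m'$. The constants depend on the geometric data only through their bounds.
\end{thm}

For $T=1$ we have $R=1$, $\Gamma\leq C$ and $w(Z)\asymp1+|Z|$, and \eqref{e:main} is Kordyukov's expansion. For growing $T$ it gives the following.

\begin{cor}\label{c:range}
Let $T=p^\delta$, and let $\varphi=\varphi_p$ satisfy
\begin{equation}\label{e:class}
\sup_p\|\varphi_p\|_{p^\delta,K}<\infty\quad\text{for every }K.
\end{equation}
If $0\leq\delta<\delta_0$, then \eqref{e:main} holds for all $x_0$, with $\theta\leq Cp^{-(1-\delta/\delta_0)/2}$. Here
\begin{enumerate}
\item[(i)] $\delta_0=1/6$ for arbitrary $B$;
\item[(ii)] $\delta_0=1/4$ if $B$ has constant rank and its non-zero eigenvalues are bounded away from $0$;
\item[(iii)] $\delta_0=1/2$ if $B^{-1}$ exists and is bounded.
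\end{enumerate}
\end{cor}

Next we take for $\varphi$ the characteristic function $\mathbf 1_\lambda$ of $(-\infty,\lambda]$. Put
\[
\cN_{p,x}(\lambda)=p^{-d/2}\tr K_{\mathbf 1_\lambda(H_p)}(x,x),\qquad
\cN_x(\lambda)=\tr K_{\mathbf 1_\lambda(\cH^{(x)})}(0,0).
\]
If $\pm ia_1,\dots,\pm ia_n$, with $a_j>0$, are the non-zero eigenvalues of $B_x$, and $V_\mu$ are the eigenvalues of $V(x)$, then
\[
\cN_x(\lambda)=\frac{a_1\cdots a_n}{(2\pi)^{d-n}}\sum_{\mathbf k\in\ZZ_+^n,\ \mu}\operatorname{vol}\Big\{\xi\in\RR^{d-2n}:|\xi|^2+\sum_j(2k_j+1)a_j+V_\mu\leq\lambda\Big\}.
\]
For compact $X$, let $\cN_p$ and $\cN$ be the integrals of $\cN_{p,x}$ and $\cN_x$ over $X$. Thus $p^{d/2}\cN_p$ counts the eigenvalues of $H_p$. Demailly's Weyl law \cite{Dem85} says that $\cN_p\to\cN$ at the points of continuity of $\cN$. Since $\cN$ may have jumps, a remainder estimate has to allow a shift of $\lambda$.

\begin{thm}\label{t:weyl}
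For any $\eps>0$ and $\lambda_0\in\RR$ there is $C$ such that, for all $\lambda\leq\lambda_0$, $p\geq1$ and $x\in X$,
\begin{equation}\label{e:local}
\cN_x(\lambda-\eta)-C\eta\leq\cN_{p,x}(\lambda)\leq\cN_x(\lambda+\eta)+C\eta,\qquad\eta=p^{-1/6+\eps}.
\end{equation}
If $X$ is compact, then also
\begin{equation}\label{e:global}
\cN(\lambda-\eta)-C\eta\leq\cN_p(\lambda)\leq\cN(\lambda+\eta)+C\eta,\qquad\eta=p^{-1/4+\eps}.
\end{equation}
\end{thm}

Each of these estimates implies that the difference of the two functions is $O(\eta)$ in $L^1_{\rm loc}(d\lambda)$. The exponents are optimal even for this weaker statement.

\begin{thm}\label{t:sharp}
{\rm(a)} In each case of Corollary \ref{c:range} there is an example in which, for every $\delta>\delta_0$, some family $\varphi_p$ satisfying \eqref{e:class} and some $r$ give
\[
p^{-r/2}\sup\{|F_{r,x_0}(Z,0)|:x_0\in X,\ w(Z)\leq2\}\to\infty .
\]

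{\rm(b)} For every even $d$ there are smooth data on the $d$-torus, with $V=0$, such that
\[
\liminf_{p\to\infty}\,p^{1/6}\sup_x\int_0^1|\cN_{p,x}-\cN_x|\,d\lambda>0.
\]

{\rm(c)} For every even $d\geq4$ there are smooth data on the $d$-torus, with $V=0$, such that
\[
\limsup_{p\to\infty}\,p^{1/4+\eps}\int_0^1|\cN_p-\cN|\,d\lambda=\infty\quad\text{for all }\eps>0.
\]
\end{thm}

We do not know whether $\eps$ can be removed from Theorem \ref{t:weyl}. Nor do we determine the best exponents for odd $d$, or the best exponent in \eqref{e:global} for $d=2$.

Full off-diagonal expansions were first proved for Bergman kernels \cite{DLM,MM}. For fixed test functions, apart from \cite{Kor22}, see \cite{Savale,MS}, and see \cite{Charles} for non-degenerate curvature. Test functions depending on the semiclassical parameter are treated in the ordinary pseudodifferential calculus in \cite{Kuster}. The Weyl law without a remainder is due to Demailly \cite{Dem85}; see also \cite{CdV,Bouche}. The closest results with remainders are those of Ivrii. He treats magnetic fields of constant rank \cite{Iv4,Iv5}, generically degenerating fields in dimensions two and four \cite{Iv2D,Iv4D}, and pointwise asymptotics for non-vanishing fields in dimensions two and three \cite{IvLoops}. Under non-degeneracy conditions his remainders are smaller than ours. Theorem \ref{t:weyl} requires nothing of the rank of $B$ or of the way it changes, and we know of no earlier estimate with these exponents in this generality.

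From \cite{DLM,MM,Kor22} we take the localization, the rescaling and the passage from weighted norms to kernels. In place of the resolvent estimates of \cite{Kor22}, we control the unitary group up to time $T$ by commutators with the guiding center variables. These variables are classical; compare \cite{Iv4}. A cubic gauge transformation then brings in $\Gamma_T$. This function may be as large as $T$, but its mean is $O(T^\eps)$, which accounts for the gain from $1/6$ to $1/4$. The example in Theorem \ref{t:sharp}(c) rests on a third order resonance, whose role as an obstruction to normal forms is explained in \cite{Iv4}.

\section{Localization and rescaling}
Put $t=p^{-1/2}$ and $\nu=\lfloor d/2\rfloor$. We abbreviate $B_{x_0}$ to $B$ and choose an orthonormal basis of $T_{x_0}X$ with
\[
Be_{2j-1}=a_je_{2j},\quad Be_{2j}=-a_je_{2j-1},\quad a_j\geq0\quad(j\leq\nu),
\]
and $Be_d=0$ if $d$ is odd. In our trivialization $\nabla^{L^p\otimes E}=d-ipA-iA^E$, where $dA=\mathbf B$ and
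\begin{equation}\label{e:A}
\begin{gathered}
A=\tfrac12\langle BZ,dZ\rangle+A^{(1)}+O(|Z|^3),\\
A^{(1)}=\sum c_{ijk}Z_iZ_j\,dZ_k,\qquad c_{ijk}=\tfrac13\langle(\nabla_{e_i}B)e_j,e_k\rangle.
\end{gathered}
\end{equation}
Conjugating the Bochner Laplacian by $\kappa^{1/2}$ puts it in divergence form with respect to $dZ$ and adds the potential $v=\kappa^{-1/2}\sum\partial_j(g^{jk}\partial_k\kappa^{1/2})$.

Fix $r_1\in(r_0,r_X)$. We multiply $g^{jk}-\delta^{jk}$, $A$, $A^E$, $V$ and $v$ by a radial cutoff with values in $[0,1]$, equal to $1$ for $|Z|\leq r_1$ and supported in $|Z|<r_X$, and keep the same letters. These coefficients and their $x_0$-derivatives are bounded in $C_b^\infty(\RR^d)$. For $0\leq\tau\leq t$ put
\begin{align*}
\Pi_j&=-i\partial_j-\tau^{-1}A_j(\tau Z)-\tau A_j^E(\tau Z),\\
\cH_\tau&=\sum_{j,k}\Pi_jg^{jk}(\tau Z)\Pi_k+V(\tau Z)+\tau^2v(\tau Z).
\end{align*}
The coefficients are smooth up to $\tau=0$, and $\cH_0=\cH^{(x_0)}$. On $|Z|<r_1$, the dilation $Z\mapsto Z/t$ turns $\kappa^{1/2}H_p\kappa^{-1/2}$ into $\cH_t$. We fix $c$ such that $H_p+c\geq1$ and $\Lambda:=\cH_\tau+c\geq1$.

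\begin{prop}\label{p:loc}
If $T\leq p^{1/2-\eps}$, then for any $m,N$ there are $C,K$ such that the function
\begin{equation}\label{e:diff}
p^{-d/2}K_{\varphi(H_p),x_0}(Z,Z')-\kappa^{-1/2}(Z)K_{\varphi(\cH_t)}(Z/t,Z'/t)\kappa^{-1/2}(Z')
\end{equation}
has $C^m$-norm at most $Cp^{-N}\|\varphi\|_{T,K}$ on $|Z|,|Z'|\leq r_0$.
\end{prop}

\begin{proof}
The even function $f(\xi)=\varphi(\xi^2-c)$ satisfies
\[
|f^{(k)}(\xi)|\leq CT^k(1+|\xi|)^{-l}\|\varphi\|_{T,K}
\]
for any $k,l$ and suitable $K$. Write $f=f_1+f_2$ with $\hat f_1(s)=\chi(ts)\hat f(s)$, where $\chi$ is even, equal to $1$ near $0$, and supported in $|s|<r_1-r_0$. The propagation speed of $\cos(s\sqrt{H_p+c})$ is $t$, so $f_1$ contributes nothing to \eqref{e:diff}.

The function $f_1$ is a mollification of $f$ on the scale $t$, by a kernel whose moments of positive order vanish. Taylor's formula therefore gives $|f_2(\xi)|\leq C(tT)^k(1+|\xi|)^{-l}\|\varphi\|_{T,K}$. By local elliptic estimates, the $C^m$-norms of the two kernels coming from $f_2$ are at most $Cp^{C_m}(tT)^k\|\varphi\|_{T,K}$. Since $tT\leq p^{-\eps}$ and $k$ is arbitrary, the claim follows.
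\end{proof}

\section{Norm estimates}\label{s:norm}
In this section and the next we assume
\[
\rho:=tTR\leq t^{2\eps}.
\]
Since $1\leq R\leq T$, this gives $tT\leq1$ and $tR^2\leq1$. All estimates are uniform in $p,T,x_0$, in $\tau\in[0,t]$, and in an auxiliary point $W\in\RR^d$. We use the weights
\[
Y=(B+T^{-1})Z,\qquad Y'=(Z-W)/T.
\]

Let $\cD^k$ be the class of operators $\sum_{|\alpha|\leq k}f_\alpha(\tau Z)\Pi^\alpha$ in which the matrix functions $f_\alpha$ stay in a bounded subset of $C_b^\infty(\RR^d)$. Let $\cD^k_{m,n}$ consist of the sums $\sum_{|\alpha|\leq m,|\beta|\leq n}P_{\alpha\beta}Y^\alpha Y'^\beta$ with $P_{\alpha\beta}\in\cD^k$. We omit $k$ when it is irrelevant. A class with a negative lower index is zero. We have
\begin{equation}\label{e:comm}
[\Pi_j,\Pi_k]\in i\mathbf B_{jk}(\tau Z)+\tau^2\cD^0,\qquad[\Pi_j,f(\tau Z)]\in\tau\cD^0,
\end{equation}
and the commutators of $\Pi$ with $Y$ and $Y'$ are bounded constants. Hence all three indices add under composition. With $\mu_i=|(B+T^{-1})e_i|$ we have
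\begin{equation}\label{e:Z}
Z_i\in\mu_i^{-1}\cD^0_{1,0}\subset R\,\cD^0_{1,0}.
\end{equation}

Put $\|u\|_k^2=\sum_{|\alpha|\leq k}\|\Pi^\alpha u\|^2_{L^2}$ for $k\geq0$, and define $\|u\|_{-k}$ by duality. Put
\[
\|u\|_{k,m,n}=\sum_{|\alpha|\leq m,\,|\beta|\leq n}\|Y^\alpha Y'^\beta u\|_k.
\]
An operator in $\cD^{k'}_{m',n'}$ is bounded from $\|\cdot\|_{k+k',m+m',n+n'}$ to $\|\cdot\|_{k,m,n}$.

We have $\langle\Lambda u,u\rangle\asymp\|u\|_1^2$ and $[\Lambda,\Pi^\alpha]\in\cD^{|\alpha|+1}$. By induction and duality, $\|\Lambda u\|_k\asymp\|u\|_{k+2}$ for all $k\in\ZZ$. In particular, the group $U(s)=e^{-is\cH_\tau}$ is uniformly bounded in each norm $\|\cdot\|_k$. Moreover,
\begin{equation}\label{e:crude}
[\cH_\tau,Y^\alpha Y'^\beta]\in\cD^1_{m-1,n}+\cD^1_{m,n-1}\qquad(|\alpha|\leq m,\ |\beta|\leq n),
\end{equation}
so induction on $m+n$ gives
\begin{equation}\label{e:res}
\|\Lambda^{-1}u\|_{k+2,m,n}\leq C\|u\|_{k,m,n},\qquad k\in\ZZ.
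\end{equation}

We will use Duhamel's formula
\begin{equation}\label{e:duh}
PU(s)=U(s)P+i\int_0^sU(s-s')[\cH_\tau,P]U(s')\,ds'.
\end{equation}
Apply it to monomials in the bounded functions $Z_j(1+h|Z|^2)^{-1/2}$, argue by induction on the degree, and let $h\to0$. This standard argument \cite{RS} shows that $U(s)$ preserves $\cS(\RR^d)$, uniformly in $\tau$ and $x_0$ for bounded $s$. It applies equally to $e^{-z\cH_\tau}$ with $\operatorname{Re}z\geq0$. Consequently these operators are smooth in $(\tau,x_0)$ on $\cS(\RR^d)$, and their derivatives are given by Duhamel's formula.

\begin{prop}\label{p:prop}
For any $k,m,n\geq0$ there are $C,K$ such that
\[
\|U(s)u\|_{k,m,n}\leq C(1+|s|/T)^K\|u\|_{K,m,n},\qquad s\in\RR.
\]
\end{prop}

\begin{proof}
Let $Q=Y+\Pi$ and $\Xi_j=\sum_lg^{jl}(\tau Z)\Pi_l$. Modulo $\tau\cD$, formula \eqref{e:comm} gives
\[
i[\cH_\tau,Z_j]=2\Xi_j,\qquad i[\cH_\tau,\Pi_k]=-2\sum_j\mathbf B_{jk}(\tau Z)\Xi_j,
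\]
and therefore
\[
i[\cH_\tau,Q_k]=2T^{-1}\Xi_k+2\sum_j\big(\mathbf B_{jk}(0)-\mathbf B_{jk}(\tau Z)\big)\Xi_j .
\]
By Taylor's formula and \eqref{e:Z}, $T[\cH_\tau,Q_k]\in\cD+\rho\cD_{1,0}$. Also $T[\cH_\tau,Y'_k]\in\cD$. So for $|\alpha|\leq m$ and $|\beta|\leq n$,
\begin{gather*}
T[\cH_\tau,Q^\alpha Y'^\beta]\in\cD_{m-1,n}+\cD_{m,n-1}+\rho\cD_{m,n},\\
(Q^\alpha-Y^\alpha)Y'^\beta\in\cD_{m-1,n}.
\end{gather*}

Put $\sigma=1+|s|/T$ and $I_{k,m,n}=\sup_{|s'|\leq|s|}\|U(s')u\|_{k,m,n}$. Apply \eqref{e:duh} first to $Q^\alpha Y'^\beta$, and then, using \eqref{e:crude}, to $Y^\alpha Y'^\beta$. For some $k'=k'(k,m,n)$ we get
\begin{align*}
I_{k,m,n}&\leq C\big(\|u\|_{k',m,n}+\sigma(I_{k',m-1,n}+I_{k',m,n-1})+\sigma\rho I_{k',m,n}\big),\\
I_{k,m,n}&\leq C\big(\|u\|_{k',m,n}+\sigma T(I_{k',m-1,n}+I_{k',m,n-1})\big).
\end{align*}
Take an integer $J\geq1/(2\eps)$, so that $\rho^JT\leq1$. Iterate the first inequality $J$ times in its last term, and estimate what remains by the second. The proposition follows by induction on $m+n$.
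\end{proof}

Differentiating $\cH_\tau$ in $\tau$ directly would cost a factor $R^2$, because of $A^{(1)}$. A change of gauge reduces this to $R\Gamma$. Define the cubic polynomial $\phi$ and the derivation $\dd$ by
\[
\phi(Z)=\sum_{i,j,k:\ \mu_j<\mu_k}c_{ijk}Z_iZ_jZ_k,\qquad\dd P=\partial_\tau P-i[\phi,P].
\]
When we differentiate in the base point, $\phi$ and the weights remain frozen at $x_0$. Put $\Theta=TR\Gamma$, so that $\theta=t\Theta$.

\begin{lem}\label{l:der}
We have $\phi\in\Theta\cD^0_{3,0}$. If $r+|\gamma|\geq1$, then
\[
\partial_{x_0}^\gamma\dd^r\cH_\tau\in T^{-1}\Theta^r(TR)^{|\gamma|}\,\cD^2_{3(r+|\gamma|),0}.
\]
\end{lem}

\begin{proof}
We use $\nabla B=-b^{-1}(B+b)(\nabla S_b)(B+b)$ with $b=\max(\mu_j,\mu_k)\geq1/T$. Since $|(b\pm B)e_l|\leq\sqrt2\,b$ for $l=j,k$, it gives
\[
|c_{ijk}|\leq\Gamma\max(\mu_j,\mu_k).
\]
By \eqref{e:Z}, $\phi\in\Gamma R^2\cD^0_{3,0}\subset\Theta\cD^0_{3,0}$. Next,
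\[
A^{(1)}-d\phi=\sum_{\mu_j\geq\mu_k}c_{ijk}Z_iZ_j\,dZ_k-\sum_{\mu_j<\mu_k}c_{ijk}Z_k(Z_j\,dZ_i+Z_i\,dZ_j).
\]
Every term contains a factor $Z_l$ with $\mu_l=\max(\mu_j,\mu_k)$. So the coefficients of this form lie in $\Gamma R\,\cD^0_{2,0}$.

For $r+|\gamma|\geq1$, the function $\partial_{x_0}^\gamma\partial_\tau^r\Pi_k$ is a sum of terms $f(\tau Z)Z^\alpha$ with $|\alpha|\leq r+1$, and so lies in $R^{r+1}\cD^0_{r+1,0}$. Unless $(r,\gamma)=(1,0)$, it equals $\partial_{x_0}^\gamma\dd^r\Pi_k$, and $R^{r+1}\leq T^{-1}(TR)^{r+|\gamma|}$.

In the remaining case, $\dd\Pi_k$ is the sum of $\partial_k\phi-A^{(1)}_k$, of terms $\tau f(\tau Z)Z^\alpha$ with $|\alpha|=3$, and of terms $f(\tau Z)Z^\alpha$ with $|\alpha|\leq1$. As $tR^2\leq1$, it lies in $\Gamma R\,\cD^0_{3,0}=T^{-1}\Theta\cD^0_{3,0}$.

Finally, the same derivatives of $g^{jk}(\tau Z)$, $V(\tau Z)$ and $\tau^2v(\tau Z)$ lie in $R^r\cD^0_{r,0}$, and $R^r\leq T^{-1}(TR)^{r+|\gamma|}$. The Leibniz rule completes the proof.
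\end{proof}

\section{The proof of the asymptotic expansion}
\begin{prop}\label{p:point}
For any $r,\gamma,m$ there is $M$, and for any $N$ there are $C,K$, such that for $|\alpha|+|\alpha'|\leq m$, $0\leq\tau\leq t$ and $Z,Z'\in\RR^d$,
\begin{multline*}
|\partial_{x_0}^\gamma\partial_\tau^r\partial_Z^\alpha\partial_{Z'}^{\alpha'}K_{\varphi(\cH_\tau)}(Z,Z')|\\
\leq C\|\varphi\|_{T,K}\Theta^r(TR)^{|\gamma|}(w(Z)+w(Z'))^M(1+|Z-Z'|/T)^{-N}.
\end{multline*}
\end{prop}

\begin{proof}
Fix an integer $k>m+d/2$. With $\psi(\lambda)=(\lambda+c)^l\varphi(\lambda)$ we have
\[
\varphi(\cH_\tau)=\frac1{2\pi}\int\hat\psi(-s)U(s)\Lambda^{-l}\,ds.
\]
We apply $\partial_{x_0}^\gamma\dd^r$, using the identities
\begin{equation}\label{e:dU}
\dd U(s)=-i\int_0^sU(s-s')(\dd\cH_\tau)U(s')\,ds',\qquad\dd\Lambda^{-1}=-\Lambda^{-1}(\dd\cH_\tau)\Lambda^{-1},
\end{equation}
and their analogs for $\partial_{x_0}$. Each time integration comes with one derivative of $\cH_\tau$. By Lemma \ref{l:der} that derivative carries a factor $T^{-1}$, so the integration costs only $|s|/T$.

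By Proposition \ref{p:prop}, the factors coming from $U(s)$ lose a number of derivatives that does not depend on $l$. By \eqref{e:res}, those coming from $\Lambda^{-l}$ gain $2l$ derivatives. Choose $l$ large and put $m_0=3(r+|\gamma|)$. Then $P=\partial_{x_0}^\gamma\dd^r\varphi(\cH_\tau)$ satisfies
\begin{equation}\label{e:map}
\|Pu\|_{k,2k,N}\leq C\|\varphi\|_{T,K}\Theta^r(TR)^{|\gamma|}\|u\|_{-k,2k+m_0,N}.
\end{equation}

By \eqref{e:A}, $\tau^{-1}A_j(\tau Z)$ is the sum of $\frac12(BZ)_j$ and of terms $\tau f(\tau Z)Z^\alpha$ with $|\alpha|=2$. Since $|BZ|\leq|Y|$ and $tR^2\leq1$, it follows that $\partial_j\in\cD^1_{2,0}$. The ordinary Sobolev embedding now gives
\[
(1+|Z-W|/T)^N|\partial^\alpha u(Z)|\leq C\|u\|_{k,2k,N}.
\]
On the unit ball around $W$, the same embedding gives $|\partial^\beta u(W)|\leq Cw(W)^{2k}\|u\|_k$ for $|\beta|\leq m$. By duality,
\[
\|\partial^{\alpha'}\delta_W\|_{-k,2k+m_0,N}\leq Cw(W)^{4k+m_0}.
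\]
Now take $W=Z'$ and $u=\partial^{\alpha'}\delta_We$ in \eqref{e:map}, where $e\in E_{x_0}$ is a unit vector. We obtain the required bound for the kernel of $P$, with an exponent $M$ independent of $N$.

On kernels, $\partial_\tau=\dd+i(\phi(Z)-\phi(Z'))$, and the two summands commute. Since $|\phi|\leq C\Theta w^3$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Define
\[
F_{r,x_0}=\frac1{r!}\,\partial_\tau^rK_{\varphi(\cH_\tau)}\Big|_{\tau=0}.
\]
Taylor's formula on $[0,t]$ and Proposition \ref{p:point} give \eqref{e:main} with the second term of \eqref{e:diff} in place of the first.

The difference \eqref{e:diff} is $O(p^{-\infty})\|\varphi\|_{T,K}$ at every base point, where $K$ depends on the power of $p$ required. Each of its derivatives in $(x_0,Z,Z')$ is bounded by a power of $p$ times some $\|\varphi\|_{T,K}$. For the first term this follows from elliptic estimates. For the second it follows from Proposition \ref{p:point} with $T=1$, since $\|\varphi\|_{1,K}\leq T^K\|\varphi\|_{T,K}$. By interpolation, all these derivatives are $O(p^{-\infty})\|\varphi\|_{T,K}$. They are absorbed by the right side of \eqref{e:main}, which is at least a constant times $p^{-(j+1+N)/2}\|\varphi\|_{T,K}$.
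\end{proof}

\begin{proof}[Proof of Corollary \ref{c:range}]
We have $\nabla S_b=-b(B+b)^{-1}(\nabla B)(B+b)^{-1}$ and $\|(B+b)^{-1}\|\leq1/b$. Hence $R\leq T$ and $\Gamma\leq CT$ in all cases.

In case (ii), let $P_0$ be the orthogonal projection onto $\ker B$. Differentiating $BP_0=0$ gives $P_0(\nabla B)P_0=0$. Also $(B+b)^{-1}=b^{-1}P_0+O(\min(1,b^{-1}))$. Therefore $\Gamma\leq C$. In case (iii), also $R\leq C$.

Thus $\theta$ is $O(tT^3)$, $O(tT^2)$ and $O(tT)$ in the three cases, and $TR\leq p^{1/2-\eps}$ for some $\eps>0$ and large $p$. For bounded $p$, \eqref{e:main} follows from the case $T=1$.
\end{proof}

\section{Estimates on the diagonal}
For the Weyl laws we need finer information on $e^{-zH_p}$, where $z=1+is$ and $|s|\leq T$. On the spectrum, $e^{-z\lambda}$ agrees with a Schwartz function whose norms $\|\cdot\|_{T,K}$ are bounded. In this section $1\leq T\leq t^{-1/2+\eps}$, so the hypothesis of Section \ref{s:norm} holds. Put
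\[
\tilde R=\max\big(1,\mu_1^{-1},\dots,\mu_{2\nu}^{-1},T^{(d-2\nu)/2}\big)\leq T,\qquad\tilde\Theta=T\tilde R\Gamma.
\]
For even $d$ we have $\tilde R=R$. For odd $d$ we have $R=T$, and $\tilde R$ can be much smaller.

Let $\hat Z=Z_d/\tilde R$ if $d$ is odd, and $\hat Z=0$ if $d$ is even. Put $\cE_0=\bigcup_m\cD_{m,0}$ and $\cE_q=\sum_{l\leq q}\cE_0\hat Z^l$. Then $\cE_q\cE_{q'}\subset\cE_{q+q'}$ and $Z_i\in\tilde R\cE_1$ for every $i$. The proof of Lemma \ref{l:der}, with this inclusion replacing $Z_i\in R\cD^0_{1,0}$, gives
\begin{equation}\label{e:der2}
\dd^r\cH_\tau\in T^{-1}\tilde\Theta^r\cE_{3r},\qquad r\geq1.
\end{equation}
We write $P(\sigma)=U(-\sigma)PU(\sigma)$.

\begin{lem}\label{l:loop}
For $0\leq\tau\leq t$ and $|s|\leq T$, we have $|\partial_\tau^rK_{e^{-z\cH_\tau}}(0,0)|\leq C_r\tilde\Theta^r$.
\end{lem}

\begin{proof}
For even $d$ this is Proposition \ref{p:point}. Let $d$ be odd, so that $\rho=tT^2$. By an \emph{expression of degree $q$} we mean
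\[
\langle U(s)P_1(s_1)\cdots P_l(s_l)u,u'\rangle,\qquad P_i\in\cE_{q_i},\quad\sum q_i\leq q,
\]
where the $s_i$ lie between $0$ and $s$, and $u,u'$ stay in a bounded subset of $\cS(\RR^d)$. We claim that all such expressions are bounded.

This claim implies the lemma. Indeed, the matrix entries of $K_{e^{-z\cH_\tau}}(0,0)$ are $\langle U(s)u_\tau,u'_\tau\rangle$, where $u_\tau$ and $u'_\tau$ have the form $e^{-\cH_\tau/2}\delta_0e$. By Proposition \ref{p:point} with $T=1$, all $(\partial_\tau-i\phi)^ku_\tau$ are bounded in $\cS(\RR^d)$. When $\partial_\tau$ is applied to the scalar product, it acts as $\dd$ on $U(s)$ and as $\partial_\tau-i\phi$ on the two vectors. It remains to use \eqref{e:dU} and \eqref{e:der2}.

We prove the claim by induction on $q$. For $q=0$ it follows from Proposition \ref{p:prop}. Since $\hat Z\in T\cE_0$, expressions of degree $q$ are at worst $O(T^q)$.

For $|\sigma|\leq T$ put $G_\sigma=(Z_d-2\sigma\Pi_d)/\tilde R$. Because $Be_d=0$, the operators $[\Pi_d,\Pi_j]$, $[\cH_\tau,\Pi_d]$ and $i[\cH_\tau,Z_d]-2\Pi_d$ all lie in $t\tilde R\cE_1$. Moreover $[\Pi_d,Y]=O(1/T)$, $[\Pi_d,f(\tau Z)]\in t\cE_0$ and $T\leq\tilde R^2$. It follows that
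\begin{equation}\label{e:G}
\partial_\sigma G_\sigma+i[\cH_\tau,G_\sigma]\in T^{-1}\rho\,\cE_1,\qquad[G_\sigma,\cE_k]\subset\cE_k+\rho\,\cE_{k+1}.
\end{equation}

Take an expression of degree $q\geq1$, expanded into monomials, and select a factor $\hat Z(\sigma)$. We may assume $s\neq0$. Write
\[
\hat Z=(1-\sigma/s)\,G_\sigma+(\sigma/s)\,G_{\sigma-s}.
\]
We move $G_\sigma(\sigma)$ to the right. Before passing a factor $P_i(s_i)$ we replace it by $G_{s_i}(s_i)$, and at the end we replace it by $G_0(0)=\hat Z$, which is absorbed into $u$. In the same way we move $G_{\sigma-s}(\sigma)$ to the left, where it becomes $\hat Z(s)$. Since $U(s)\hat Z(s)=\hat ZU(s)$, it is absorbed into $u'$.

By \eqref{e:G}, each change of time produces $\rho$ times an average of expressions of degree $q$. Each commutation produces expressions of degree $q-1$ and $\rho$ times expressions of degree $q$. By the induction hypothesis, our expression is therefore $O(1)$ plus $\rho$ times a finite sum of averages of expressions of degree $q$. Repeating this $J$ times gives the bound $C(1+\rho^JT^q)$, which is $O(1)$ for large $J$.
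\end{proof}

The coefficients on the diagonal are smaller than this lemma suggests, by the factor
\[
\cM(s)=|z|^{-(d-2\nu)/2}\prod_{j=1}^\nu\frac{a_j}{|\sinh a_jz|}.
\]
Here and below, expressions with $a_j=0$ are understood as limits.

\begin{lem}\label{l:mehler}
For $\varphi(\lambda)=e^{-z\lambda}$ and $|s|\leq T$ we have
\[
|F_0(0,0)|\leq C\cM(s),\qquad|F_r(0,0)|\leq C_r\frac{|z|}T\,\tilde\Theta^r\cM(s)\quad(r\geq1).
\]
Moreover,
\begin{equation}\label{e:M}
\frac1T\int_{-T}^T\cM(s)\,ds\leq C\,\frac{\log 2T}{\tilde R}.
\end{equation}
\end{lem}

\begin{proof}
By Mehler's formula, $K_{e^{-z\cH_0}}(0,Z)$ equals
\[
e^{-zV(x_0)}\prod_{j=1}^\nu\frac{a_j}{4\pi\sinh a_jz}\exp\Big(-\frac{a_j\coth a_jz}4\,(Z_{2j-1}^2+Z_{2j}^2)\Big),
\]
multiplied by $(4\pi z)^{-1/2}e^{-Z_d^2/4z}$ if $d$ is odd. Note that $|a_j\coth a_jz|\leq C$.

Call an operator \emph{admissible} if it is a polynomial with bounded matrix coefficients in $Z_i,\partial_i$ for $i\leq2\nu$ and, for odd $d$, in $|z|^{-1/2}Z_d$ and $|z|^{1/2}\partial_d$. By Mehler's formula, the kernel of $e^{-z\cH_0}P$ at $(0,0)$ is $O(\cM(s))$ for admissible $P$.

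At $\tau=0$, an operator $P\in\cE_q$ is a polynomial in $\Pi,Y,\hat Z$ with bounded matrix coefficients. For $\zeta\in[0,z]$ we have $Pe^{-\zeta\cH_0}=e^{-\zeta\cH_0}P[\zeta]$. Here $P[\zeta]$ is obtained by conjugating the coefficients with $e^{\zeta V(x_0)}$ and substituting
\begin{equation}\label{e:heis}
\Pi[\zeta]=e^{2i\zeta B}\Pi,\qquad Z[\zeta]=Z-2i\int_0^\zeta e^{2i\zeta'B}d\zeta'\;\Pi.
\end{equation}
The matrices $e^{\pm\zeta V(x_0)}$ and $e^{2i\zeta B}$ are bounded, since $0\leq\operatorname{Re}\zeta\leq1$. So is $(B+T^{-1})\int_0^\zeta e^{2i\zeta'B}d\zeta'$. For odd $d$, we have $\hat Z[\zeta]=(Z_d-2\zeta\partial_d)/\tilde R$ and $|z|\leq2\tilde R^2$, and $Y_d=(\tilde R/T)\hat Z$. Thus $P[\zeta]$ is admissible.

Now compute $\dd^re^{-z\cH_\tau}$ at $\tau=0$ by Duhamel's formula along the segment $[0,z]$. By \eqref{e:der2}, it is a sum of terms $(|z|/T)^l\tilde\Theta^re^{-z\cH_0}P$ with $1\leq l\leq r$ and $P$ admissible. Its kernel at $(0,0)$ is $r!F_r(0,0)$. This proves the bounds on $F_r$.

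Since $|\sinh az|^2\geq a^2+\sin^2as$, each factor of $\cM$ is at most $1$, and
\[
\frac a{|\sinh az|}\leq\frac C{1+\operatorname{dist}(s,\frac\pi a\ZZ)}.
\]
So the left side of \eqref{e:M} is at most $C$, and at most $C(a_j+T^{-1})\log2T$ for each $j$. For odd $d$ it is also at most $CT^{-1/2}$. These bounds give \eqref{e:M}.
\end{proof}

\section{The proof of the Weyl laws}
We first show that $\Gamma_T$ is small on average. The idea of approximating by polynomials to bound a variation is in the spirit of Yomdin's work \cite{Yomdin}.

\begin{lem}\label{l:mean}
If $X$ is compact, then $\int_X\Gamma_T\,dv_X\leq C_\eps T^\eps$ for every $\eps>0$.
\end{lem}

\begin{proof}
For $b\leq b'\leq2b$ we have $\|(B+b')^{-1}(B+b)\|\leq1$, and hence $|\nabla S_{b'}|\leq2|\nabla S_b|$. For $b\geq1$ we have $|\nabla S_b|\leq C$. Summing over dyadic $b$, we see that it suffices to prove $\int_X|\nabla S_b|\leq C_kb^{-2/k}$ for $b\leq1$ and every $k$.

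In a chart with an orthonormal frame, $\nabla S_b=dS_b+O(1)$, because $\|S_b\|\leq1$. Cut a coordinate line into intervals of length at most $b^{2/k}$. On each interval let $P$ be the Taylor polynomial of $B$ of degree $k$. It is real and skew-symmetric, and $|B-P|+|B'-P'|\leq Cb^2$. Therefore $S_b'$ differs from the derivative of $b(P+b)^{-1}$ by $O(1)$.

The entries of $b(P+b)^{-1}$ are rational functions of degree at most $kd$, with values in $[-1,1]$. A non-constant one takes each value at most $kd$ times, so its variation is at most $2kd$. Summing over the intervals and using Fubini's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weyl}]
We may assume that $\eps$ is small and $p$ is large. Fix $x=x_0$, and suppose that
\begin{equation}\label{e:T}
t^{-\eps}\leq T\leq t^{-1/2+\eps},\qquad t\tilde\Theta\leq t^\eps.
\end{equation}
The measures $e^{-\lambda}d\cN_{p,x}$ and $e^{-\lambda}d\cN_x$ have bounded mass. Let $\Delta(s)$ be the difference of their Fourier transforms, that is,
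\[
\Delta(s)=p^{-d/2}\tr K_{e^{-zH_p}}(x,x)-\tr F_0(0,0).
\]
Apply Proposition \ref{p:loc}, and expand in $\tau$ to high order. By Lemma \ref{l:loop} the Taylor remainder is an arbitrarily large power of $t$. Lemma \ref{l:mehler} bounds the other terms, and we get
\[
|\Delta(s)|\leq Ct\tilde R\Gamma|z|\cM(s)+O(t^\infty),\qquad|s|\leq T.
\]
By \eqref{e:M},
\begin{equation}\label{e:int}
\int_{-T}^T\frac{|\Delta(s)|}{|z|}\,ds\leq CtT\Gamma\log2T.
\end{equation}

We now use Esseen's smoothing method. Take $k\in\cS(\RR)$ with $k\geq0$, $\int k=1$, $k>0$ on $[-1,1]$ and $\operatorname{supp}\hat k\subset[-1,1]$. Put
\[
k_T(u)=Tk(Tu),\qquad h_\lambda(u)=e^u\mathbf 1_\lambda(u),\qquad\eta=t^{-\eps}/T\leq1.
\]
Since $|\hat h_\lambda(s)|=e^\lambda/|z|$, the integrals of $h_\lambda*k_T$ against our two measures differ by at most a constant times the right side of \eqref{e:int}. This holds for $\lambda$ bounded above. Also
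\[
e^{-\eta}h_{\lambda-\eta}-O(t^\infty)\leq h_\lambda*k_T\leq e^\eta h_{\lambda+\eta}+O(t^\infty).
\]
It follows that
\begin{equation}\label{e:levy}
\begin{gathered}
\cN_x(\lambda-2\eta)-C\omega\leq\cN_{p,x}(\lambda)\leq\cN_x(\lambda+2\eta)+C\omega,\\
\omega=\eta+tT\Gamma\log2T.
\end{gathered}
\end{equation}

The value $T_1=t^{-1/3+\eps}$ satisfies \eqref{e:T} at every point, since $\tilde\Theta\leq CT^3$. For this value, $\eta=p^{-1/6+\eps}$ and $\omega\leq C\eta$. This proves \eqref{e:local}, after renaming $\eps$.

For \eqref{e:global}, put $T_2=t^{-1/2+\eps}$ and $\eta_2=t^{1/2-2\eps}$. At each $x$, take the largest $T\in[T_1,T_2]$ with $t\tilde\Theta\leq t^\eps$. Note that $\Gamma\leq\Gamma_p(x)$. If $T=T_2$, then $\eta=\eta_2$ and $\omega\leq C\eta_2\Gamma_p(x)$.

If $T<T_2$, then $t\tilde\Theta=t^\eps$ by continuity in $T$. Hence
\[
T^{-1}\leq\tilde R^{-1}=t^{1-\eps}T\Gamma\leq t^{1/2}\Gamma_p(x),
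\]
and again $\omega\leq C\eta_2\Gamma_p(x)$. The shift $2\eta$ is now too large, but the model has little spectrum in such a window. Integrate translates of $k_T$ against $e^{-\lambda}d\cN_x$, and use the bound on $F_0$ in Lemma \ref{l:mehler} together with \eqref{e:M}. This shows that each interval of length $1/T$ has mass at most $C\tilde R^{-1}\log2T$. So
\[
\cN_x(\lambda+2\eta)-\cN_x(\lambda-2\eta)\leq Ct^{-\eps}\tilde R^{-1}\log2T\leq C\eta_2\Gamma_p(x).
\]

In both cases \eqref{e:levy} yields
\[
\cN_x(\lambda-2\eta_2)-C\eta_2\Gamma_p(x)\leq\cN_{p,x}(\lambda)\leq\cN_x(\lambda+2\eta_2)+C\eta_2\Gamma_p(x).
\]
Integrating over $X$ and applying Lemma \ref{l:mean}, we obtain \eqref{e:global}.
\end{proof}

\section{Computation of the coefficients and sharpness}
In this section $E$ is the trivial line bundle with the trivial connection. Write $\cH_\tau\sim\cH_0+\tau\cH^{(1)}+\tau^2\cH^{(2)}+\cdots$, and let $P(s)=e^{is\cH_0}Pe^{-is\cH_0}$. Suppose that $e^{-is\cH_0}=1$. Then Duhamel's formula gives, modulo $\tau^3$,
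\begin{multline}\label{e:dyson}
U(s)=1-i\int_0^s\big(\tau\cH^{(1)}+\tau^2\cH^{(2)}\big)(s_1)\,ds_1\\
-\tau^2\int_0^s\!\!\int_0^{s_1}\cH^{(1)}(s_1)\cH^{(1)}(s_2)\,ds_2\,ds_1.
\end{multline}
For $\varphi(\lambda)=e^{-is\lambda}\psi(\lambda)^2$ with a fixed real $\psi\in\cS(\RR)$, we have
\begin{equation}\label{e:uu}
K_{\varphi(\cH_\tau)}(0,0)=\langle U(s)u_\tau,u_\tau\rangle,\qquad u_\tau=\psi(\cH_\tau)\delta_0.
\end{equation}
By Proposition \ref{p:point} with $T=1$, the function $u_\tau$ and its $\tau$-derivatives are bounded in $\cS(\RR^d)$.

Let $d$ be even, and let $J$ be an invertible real skew-symmetric matrix with spectrum in $i\ZZ$. For $\xi\in\RR^d$, consider the closed cyclotron orbit
\[
\gamma_\xi(\sigma)=J^{-1}(1-e^{-2\sigma J})\xi,\qquad0\leq\sigma\leq2\pi.
\]
Fix a real non-zero $\psi\in C_c^\infty(0,1)$. The next lemma expresses $F_2(0,0)$ through the flux of $dA^{(1)}=\nabla_Z\mathbf B$ across these orbits.

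\begin{lem}\label{l:flux}
Consider data with uniformly bounded geometry and $V=0$. Suppose that $B=bJ$ and $|\nabla B|+|\nabla^2B|\leq C\beta$ at $x_0$, where $0<b\leq\beta\leq1$. Put $s=2\pi/b$, $\varphi(\lambda)=e^{-is\lambda}\psi(\lambda)^2$ and $\Phi(\xi)=\beta^{-1}\oint_{\gamma_\xi}A^{(1)}$. Then $F_1(0,0)=0$ and, uniformly as $b\to0$,
\[
F_2(0,0)=-\frac{\beta^2}{2b^6}\Big(\frac1{(2\pi)^d}\int_{\RR^d}\Phi(\xi)^2\psi(|\xi|^2)^2\,d\xi+o(1)\Big).
\]
\end{lem}

\begin{proof}
In normal coordinates,
\[
\cH^{(1)}=-\sum_k\big(A^{(1)}_k\Pi_k+\Pi_kA^{(1)}_k\big).
\]
This operator is odd under $Z\mapsto-Z$, while $\cH_0$ is even. Hence $F_1(0,0)=0$. The spectrum of $\cH_0$ lies in $b\ZZ$, so \eqref{e:dyson} applies.

Put $D=-i\partial$, and let $O(h)$ denote a polynomial in $Z$ and $D$ of bounded degree with coefficients $O(h)$. By \eqref{e:heis},
\[
bZ(\sigma/b)=\gamma_D(\sigma)+O(b),\qquad2\Pi(\sigma/b)=\dot\gamma_D(\sigma)+O(b).
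\]
Therefore
\[
\cH^{(1)}(\sigma/b)=-b^{-2}\sum_kA_k^{(1)}(\gamma_D(\sigma))\,\dot\gamma_{D,k}(\sigma)+O(\beta b^{-1}).
\]
The operator $\cH^{(2)}$ is the sum of $|A^{(1)}|^2$, of terms of type $Z^3\Pi$ with coefficients $O(\beta)$, and of terms of degree at most $2$ in $Z$ with bounded coefficients. Hence $\cH^{(2)}(\sigma/b)=O(\beta^2b^{-4})$.

Operators with constant coefficients commute. So in \eqref{e:dyson} the coefficient of $\tau$ is $O(\beta b^{-3})$, and that of $\tau^2$ is $-\frac12\beta^2b^{-6}(\Phi(D)^2+O(b))$. By \eqref{e:uu},
\[
F_2(0,0)=-\tfrac12\beta^2b^{-6}\big(\|\Phi(D)u_0\|_{L^2}^2+O(b)\big).
\]
As $b\to0$, $\cH_0\to|D|^2$ in the strong resolvent sense. Together with the bounds of Proposition \ref{p:point}, this gives $u_0\to\psi(|D|^2)\delta_0$ in $\cS(\RR^d)$. Plancherel's theorem completes the proof.
\end{proof}

For the functions $\varphi$ of this lemma we take $T=2\pi/b$. Then $\|\varphi\|_{T,K}\leq C_K$ and $|\varphi'|\leq C/b$. Integration by parts gives, for any two functions of bounded variation,
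\begin{equation}\label{e:lip}
\int_0^1|\cN'-\cN''|\,d\lambda\geq C^{-1}b\,\Big|\int\varphi\,d(\cN'-\cN'')\Big|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(b)}]
On the flat torus $(\RR/2\pi\ZZ)^d$ take the trivial bundle $L$ with
\[
\mathbf B=\sum_j\sin y_{2j-1}\,dy_{2j-1}\wedge dy_{2j}.
\]
At a point with all $y_{2j-1}=\arcsin b$, Lemma \ref{l:flux} applies with $\beta=1$, and
\[
dA^{(1)}=\sqrt{1-b^2}\sum_jZ_{2j-1}\,dZ_{2j-1}\wedge dZ_{2j}.
\]
This form has non-zero flux through any disc in the $(Z_1,Z_2)$-plane whose center is off the line $Z_1=0$. So $|F_2(0,0)|\asymp b^{-6}$ for small $b$.

Take $b=a\,p^{-1/6}$ with a constant $a>0$. Then $\theta\leq Ca^{-3}$. For large $p$, Theorem \ref{t:main} with $j=2$ gives
\[
|p^{-d/2}K_{\varphi(H_p)}(x_0,x_0)-F_0(0,0)|\geq C^{-1}a^{-6}-Ca^{-9},
\]
with $C$ independent of $a$. Fix $a$ large and apply \eqref{e:lip}.
\end{proof}

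In particular, at $\delta=1/6$ even the leading term of the expansion can fail.

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(a)}]
In case (i), take the preceding example with $b=2\pi p^{-\delta}$. Then $p^{-1}|F_2(0,0)|\asymp p^{6\delta-1}$.

In case (ii), take $X=\RR^d$, $B=0$, $x_0=0$, and $V=y_1$ near $0$. Let $\varphi(\lambda)=e^{-z\lambda}$ on the spectrum, with $z=1+iT$. By the classical formula for a linear potential, $F_r(Z,0)$ is the coefficient of $\tau^r$ in
\[
(4\pi z)^{-d/2}\exp\Big(-\frac{|Z|^2}{4z}-\frac{\tau zZ_1}2+\frac{\tau^2z^3}{12}\Big).
\]
At $Z=Te_1$ we have $w(Z)=2$ and $|F_r(Z,0)|\asymp T^{2r-d/2}$. If $\delta>1/4$, then $p^{-r/2}T^{2r-d/2}\to\infty$ for large $r$.

In case (iii), take $X=\RR^2$, a constant field with $a_1=1$, $x_0=0$, and $V=y_1$ near $0$. Then $\cH^{(1)}=Z_1$ and $\cH^{(2)}=0$. Take $s\in2\pi\ZZ$ with $s\asymp T$, and $\psi(\lambda)=e^{-\lambda/2}$ on the spectrum. By \eqref{e:heis}, $Z(s_1)=G-B^{-1}e^{-2s_1B}\Pi$, where $G=Z+B^{-1}\Pi$. The second term oscillates, so \eqref{e:dyson} and \eqref{e:uu} give
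\[
F_2(0,0)=-\tfrac12s^2\|G_1u_0\|_{L^2}^2+O(s).
\]
Here $u_0$ is a radial Gaussian and $G_1=\frac12Z_1\pm i\partial_2$, so $G_1u_0\neq0$. Thus $p^{-1}|F_2(0,0)|\asymp p^{2\delta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}{\rm(c)}]
We consider pairs $(g,A)$ on the torus, where $\nabla^L=d-iA$ on the trivial bundle. Put $\mathcal R_p(g,A)=\int_0^1|\cN_p-\cN|\,d\lambda$. For fixed $p$, this is continuous in $(g,A)$ in the $C^\infty$ topology. Indeed, the eigenvalues are continuous by the min-max principle, and the Laplace transform of $d\cN$ is continuous by Mehler's formula.

\emph{Claim.} Suppose that $g$ is Euclidean and $A=0$ on a coordinate ball $\Omega$, and let $\eps>0$ be small. Then there are arbitrarily large $p$ and arbitrarily $C^\infty$-small perturbations of $(g,A)$, supported in $\Omega$, for which $\mathcal R_p>p^{-1/4-2\eps}$.

Let $\Omega'\Subset\Omega$ be a concentric ball, with center $y=0$. Fix a small $f\in C_c^\infty(\Omega')$ with $f=c_0y_1$ near $0$, where $c_0\neq0$. Define $g_f$ on $\Omega$ by
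\[
g_f=dy_1^2+dy_2^2+e^{2f}dy_3^2+e^{-2f}dy_4^2+dy_5^2+\dots+dy_d^2.
\]
Add to $A$ the form $b\chi\,(2y_1dy_2+y_3dy_4+\dots+y_{d-1}dy_d)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\overline{\Omega'}$.

We compare the metrics $g_f$ and $g_0=g$. They have the same volume form. On $\Omega'$, both give $B=bJ$ in the obvious orthonormal frames, where $J$ has frequencies $2,1,\dots,1$. So the two metrics have the same functions $\cN_x$ and $\cN$. On $\Omega'$, Lemma \ref{l:flux} applies to both with $\beta=b$, and $\Phi$ does not depend on $b$. For $g_0$ we have $\Phi=0$.

We show that $\Phi\not\equiv0$ for $g_f$ at $y=0$. At this point the orthonormal coframe satisfies
\[
\nabla_Ze^1=c_0(Z_3e^3-Z_4e^4),\quad\nabla_Ze^3=-c_0Z_3e^1,\quad\nabla_Ze^4=c_0Z_4e^1,
\]
and its other elements are parallel. Hence
\[
dA^{(1)}=bc_0\,d\big((Z_3^2-Z_4^2)\,dZ_2+Z_3Z_4\,dZ_1\big).
\]
For $\xi=J(e_1+e_3)$ the orbit is $Z_1+iZ_2=1-e^{-4i\sigma}$, $Z_3+iZ_4=1-e^{-2i\sigma}$. Along it,
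\[
\oint(Z_3^2-Z_4^2)\,dZ_2=4\pi,\qquad\oint Z_3Z_4\,dZ_1=-2\pi.
\]
So $\Phi(\xi)=2\pi c_0\neq0$. As $\Phi$ is a polynomial, the integral in Lemma \ref{l:flux} is positive near $y=0$.

Take $b=t^{1/2-\eps}$. On $\Omega'$ we have $\Gamma\leq1+T|\nabla B|\leq C$, and so $\theta\leq Ctb^{-2}=Ct^{2\eps}$. Outside $\Omega'$, the diagonal values of $K_{\varphi(H_p)}$ for the two metrics differ by $O(p^{-\infty})$. This follows from Proposition \ref{p:loc}, with $r_1$ smaller than the distance from $\operatorname{supp}f$ to $\partial\Omega'$.

Theorem \ref{t:main} with $j=2$ and Lemma \ref{l:flux} now show that the values of $p^{-d/2}\tr\varphi(H_p)$ for the two metrics differ by
\[
-(c_1+o(1))\,t^2b^{-4}+O(t^{6\eps})=-(c_1+o(1))\,t^{4\eps},\qquad c_1>0.
\]
By \eqref{e:lip}, at least one of the metrics has $\mathcal R_p\geq C^{-1}bt^{4\eps}=C^{-1}p^{-1/4-3\eps/2}$. Since $b\to0$ as $p\to\infty$, this proves the claim.

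Finally, start from the flat torus with $A=0$, and choose disjoint balls $\Omega_m$ and numbers $\eps_m\to0$. Apply the claim in $\Omega_1,\Omega_2,\dots$ in turn, obtaining $p_1<p_2<\cdots$. Take the $m$th perturbation smaller than $2^{-m}$ in $C^m$, and so small that the strict inequalities already obtained for $p_1,\dots,p_{m-1}$ persist. The limit is a smooth pair $(g,A)$ with $\mathcal R_{p_m}\geq p_m^{-1/4-2\eps_m}$ for every $m$.
\end{proof}

\end{document}
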